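\documentclass[11pt, a4paper]{amsart}

\usepackage{a4wide}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[all]{xy}
\usepackage[colorlinks, citecolor=blue, linkcolor=blue, urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\sF}{\mathcal F}
\newcommand{\sL}{\mathcal L}
\newcommand{\sO}{\mathcal O}
\newcommand{\sP}{\mathcal P}
\newcommand{\sQ}{\mathcal Q}
\newcommand{\sS}{\mathcal S}
\newcommand{\sX}{\mathcal X}
\newcommand{\sY}{\mathcal Y}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\Sing}{\operatorname{Sing}_*^{\mathbb A^1}}

\begin{document}

\title[Iterations of $\A^1$-chain connected components in coordinates]{Iterations of the $\A^1$-chain connected components construction in coordinates}
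\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Balwe, Rani and Sawant that an $\A^1$-connected sheaf can require any prescribed number of iterations of the $\A^1$-chain connected components construction to become a point. We realize their examples as subsheaves of affine spaces, on which each iteration deletes the last coordinate. We also give a proof, without ghost homotopies, of their formula for the field-valued points of the sheaf of $\A^1$-connected components.
\end{abstract}

\maketitle

\section{Introduction}
\label{section introduction}

Let $k$ be any field and let $Sm_k$ be the Nisnevich site of smooth, separated $k$-schemes of finite type. A sheaf of sets $\sF$ on $Sm_k$ has a quotient sheaf $\sS(\sF)$ of \emph{$\A^1$-chain connected components}, formed by identifying $h(0)$ with $h(1)$ for all $U \in Sm_k$ and all $h \in \sF(U \times \A^1)$. Balwe, Hogadi and Sawant \cite[Theorem 2.13, Remark 2.15]{BHS} observed that
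\[
\sL(\sF) := \varinjlim_n \sS^n(\sF)
\]
is the universal $\A^1$-invariant sheaf receiving a morphism from $\sF$. There is therefore a natural map $\pi_0^{\A^1}(\sF) \to \sL(\sF)$, which is an isomorphism exactly when $\pi_0^{\A^1}(\sF)$ is $\A^1$-invariant. Morel's conjecture that $\pi_0^{\A^1}$ of every space is $\A^1$-invariant has been disproved by Ayoub \cite{Ayoub}. Over fields, however, Balwe, Rani and Sawant obtained the expected formula.

\begin{theorem}[{\cite[Theorem 1.1]{BRS}}]
\label{theorem fields}
The map $\pi_0^{\A^1}(\sF)(K) \to \sL(\sF)(K)$ is bijective for every sheaf of sets $\sF$ on $Sm_k$ and every finitely generated separable field extension $K/k$.
\end{theorem}

They also showed that the number of iterations needed to reach $\sL(\sF)$ is unbounded, even among $\A^1$-connected sheaves. The main purpose of this note is to derive this result from a single computation with polynomials.

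\begin{theorem}[{\cite[Theorem 1.2]{BRS}}]
\label{main theorem}
For every $n \geq 0$, there is an $\A^1$-connected (indeed, $\A^1$-contractible) sheaf of sets $\sX_n$ on $Sm_k$ with
\[
\sS^{n+1}(\sX_n) = \pi_0^{\A^1}(\sX_n) = * \qquad \text{and} \qquad \sS^i(\sX_n) \not\cong \sS^{i+1}(\sX_n) \quad \text{for } 0 \leq i \leq n.
\]
\end{theorem}

In \cite{BRS}, the examples are iterated pushouts of sheaves, modelled on \cite[Construction 4.3]{BHS}. The difficulty is to control the sections of these pushouts over schemes that are not local. It is overcome there by introducing closed embeddings of sheaves, proving a lifting lemma for Nisnevich covers and deducing that the singular construction preserves the pushouts; an induction on homotopy pushouts then concludes the proof. Gupta \cite{Gupta} later obtained non-stabilization for complex varieties, built as iterated fiber products of a singular surface. Her lower bound uses coordinate projections that are constant on $\A^1$-homotopies, as does the argument below. Her proof of $\A^1$-connectedness relies on Theorem \ref{theorem fields}.

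We define $\sX_n$ directly as a subsheaf of $\A^{n+1}$ (Section \ref{section subsheaves}), so that all of its sections are known from the outset. The defining condition forces every coordinate of a homotopy, except the last, to be constant. Over a local ring, the last coordinate is either prescribed or free. These two observations are the whole proof (Section \ref{section proof}), and none of the steps listed above is needed. The resulting sheaves are isomorphic to those of \cite{BRS}; see Remark \ref{remark comparison}.

Section \ref{section fields}, which is independent of the later sections, proves Theorem \ref{theorem fields}. Here we keep the idea from \cite{BRS} of gluing homotopies on the affine line, but arrange the argument so that ghost homotopies and the shrinking of covers do not appear.

\subsection*{Conventions}
A \emph{space} is a simplicial sheaf on $Sm_k$, and we use the homotopy theory of \cite{MV}. If $A$ is a filtered colimit of smooth $k$-algebras $A_\lambda$, we put $\sY(A) = \varinjlim \sY(\Spec A_\lambda)$ for any space $\sY$. The \emph{stalks} of $\sY$ are its values on the henselian local rings $\sO^h_{U,u}$, for $U \in Sm_k$ and $u \in U$. Epimorphisms and simplicial weak equivalences are tested on stalks.

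\section{Field-valued points}
\label{section fields}

By a \emph{function field} we mean a finitely generated separable extension of $k$. Sections over a function field form the stalk at the generic point of a smooth variety.

Let $\sY$ be an $\A^1$-fibrant replacement of $\sF$, so that $\sP := \pi_0^{\A^1}(\sF)$ is the sheaf associated with $U \mapsto \pi_0(\sY(U))$. We use two standard properties of $\A^1$-fibrant spaces: the maps $\sY(U) \to \sY(U \times \A^1)$ are weak equivalences, and $\sY$ takes elementary Nisnevich squares to homotopy cartesian squares \cite[\S 2, Proposition 3.19; \S 3, Proposition 1.16]{MV}. The case $\sQ = \sP$ of the following lemma is due to Choudhury \cite{Choudhury}.

\begin{lemma}
\label{lemma line}
Let $\sP \to \sQ$ be an epimorphism of sheaves of sets that is bijective over every function field. Then $h(0) = h(1)$ for every function field $K$ and every $h \in \sQ(K[t])$.
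\end{lemma}

\begin{proof}
The section $h$ lifts to $\sY$ over $K(t)$, and hence lifts to a vertex $y$ of $\sY(K[t][1/g])$ for some nonzero $g \in K[t]$. Let $B$ be the product of the henselizations of $K[t]$ at the primes dividing $g$. As $\sY \to \sQ$ is surjective on stalks, $h$ also lifts to a vertex $z$ of $\sY(B)$.

The ring $B[1/g]$ is a finite product of separable algebraic extensions of $K(t)$, each of which is a filtered union of function fields. Thus $\pi_0(\sY(B[1/g])) \to \sQ(B[1/g])$ is bijective, and $y$ and $z$ are joined by a path in the lower right corner of the square
\[
\xymatrix{
\sY(K[t]) \ar[r] \ar[d] & \sY(B) \ar[d] \\
\sY(K[t][1/g]) \ar[r] & \sY(B[1/g]).
}
\]
Now $B$ is the filtered colimit of the \'etale $K[t]$-algebras $B'$ with $B'/(g) = K[t]/(g)$. Each of these gives an elementary Nisnevich square, which spreads out over a smooth variety with function field $K$. Passing to the colimit, the displayed square is homotopy cartesian, and the corresponding square for $\sQ$ is cartesian. Consequently $y$ and $z$ glue, up to homotopy, to a vertex $w$ of $\sY(K[t])$ lifting $h$. Since $\sY(K) \to \sY(K[t])$ is a weak equivalence, $w(0)$ and $w(1)$ lie in the same component of $\sY(K)$. Hence $h(0) = h(1)$.
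\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem fields}]
For $\sQ$ as in Lemma \ref{lemma line}, the lemma says that $\sQ \to \sS(\sQ)$ is bijective over function fields. So $\sP \to \sS(\sQ)$ again satisfies its hypothesis. Starting from $\sQ = \sP$, we get $\sP(K) = \sS^n(\sP)(K)$ for all $n$, and therefore $\sP(K) = \sL(\sP)(K)$.

An $\A^1$-invariant sheaf of sets is $\A^1$-local, so any morphism to it from $\sF$ factors uniquely through $\sP$. By the universal property of $\sL$, the morphism $\sL(\sF) \to \sL(\sP)$ is thus an isomorphism, and it identifies the natural map $\sP \to \sL(\sF)$ with $\sP \to \sL(\sP)$.
\end{proof}

A related induction, phrased with ghost homotopies, is used by Balwe and Gupta \cite[Section 2.1]{BG} to show that the sequence $\sS^n(\sF)$ stabilizes over fields as soon as two consecutive terms agree over all fields.

\section{Subsheaves of affine spaces}
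\label{section subsheaves}

\begin{definition}
\label{definition admissible}
A tuple $(f_0, \ldots, f_n)$ of elements of a $k$-algebra is \emph{admissible} if, for all $0 \leq i < n$ and both $e \in \{0,1\}$,
\begin{equation}
\label{eqn admissible}
f_i - e \text{ is a unit} \qquad \text{or} \qquad f_{i+1} = e.
\end{equation}
For $n \geq -1$ and $U \in Sm_k$, let $\sX_n(U) \subset \sO(U)^{n+1}$ be the set of tuples that are admissible in every local ring of $U$. In particular, $\sX_{-1} = \Spec k$ and $\sX_0 = \A^1$.
\end{definition}

\begin{lemma}
\label{lemma sections}
The sets $\sX_n(U)$ form a Nisnevich subsheaf of $\A^{n+1}$. If $A$ is a filtered colimit of smooth $k$-algebras that are domains, then $\sX_n(A)$ is the set of admissible tuples in $A^{n+1}$.
\end{lemma}

\begin{proof}
Every homomorphism of $k$-algebras preserves admissibility. The maps of local rings induced by an \'etale morphism are injective and local, so they also reflect it. This proves the first assertion.

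Let $A$ be a smooth domain and let $(f_0, \ldots, f_n) \in \sX_n(A)$. If $f_i - e$ is not a unit, it lies in some prime $\mathfrak p$. Then $f_{i+1} = e$ in $A_{\mathfrak p}$, and hence in $A$. So the tuple is admissible in $A$, and the converse is clear. The description passes to filtered colimits, because the finitely many conditions \eqref{eqn admissible} hold in the colimit if and only if they hold at some stage.
\end{proof}

\section{Proof of Theorem \ref{main theorem}}
\label{section proof}

Put $A[\Delta^m] = A[t_0, \ldots, t_m]/(\sum_j t_j - 1)$, a polynomial ring over $A$ in $m$ variables. The singular construction $\Sing \sF$ is the space whose sections over a smooth affine scheme $\Spec A$ are $\sF(A[\Delta^\bullet])$. Its sheaf of simplicial connected components is $\sS(\sF)$, by definition. The only result of $\A^1$-homotopy theory that we need is that $\sF \to \Sing \sF$ is an $\A^1$-weak equivalence for every $\sF$ \cite[\S 2, Corollary 3.8]{MV}.

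\begin{theorem}
\label{theorem projection}
For $n \geq 0$, deleting the last coordinate defines a simplicial weak equivalence $q \colon \Sing \sX_n \to \sX_{n-1}$.
\end{theorem}

\begin{proof}
Let $A$ be a smooth domain and let $(f_0, \ldots, f_n)$ be admissible in $A[\Delta^m]$. For each $i < n$, choose $e \in \{0,1\}$ with $f_{i+1} \neq e$. By \eqref{eqn admissible}, $f_i - e$ is a unit of a polynomial ring over the domain $A$, so $f_i \in A$. Thus $(f_0, \ldots, f_{n-1})$ is an admissible tuple in $A$. This is natural in $A$ and in $\Delta^m$, and so defines $q$.

Now let $R = \sO^h_{U,u}$, with maximal ideal $\mathfrak m$. As $\sX_{n-1}(R)$ is discrete, it suffices to show that the fiber of
\[
q \colon \sX_n(R[\Delta^\bullet]) \to \sX_{n-1}(R)
\]
over each $(f_0, \ldots, f_{n-1})$ is contractible. By Lemma \ref{lemma sections}, this fiber consists of those $f_n \in R[\Delta^\bullet]$ for which $(f_0, \ldots, f_n)$ is admissible. There are two cases.
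\begin{itemize}
\item Suppose that $n \geq 1$ and $f_{n-1} - e \in \mathfrak m$ for some $e \in \{0,1\}$. This $e$ is unique, and the condition on $f_n$ is exactly $f_n = e$. The fiber is a point.
\item Otherwise there is no condition on $f_n$, and the fiber is the simplicial ring $R[\Delta^\bullet]$. This is contractible: multiplication by the edge $t_1 \in R[\Delta^1]$, which joins $0$ to $1$, is a homotopy from the zero map to the identity. \qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{main theorem}]
By Theorem \ref{theorem projection}, each composite $\sX_n \to \Sing \sX_n \to \sX_{n-1}$ is an $\A^1$-weak equivalence. Since $\sX_{-1} = *$, the sheaf $\sX_n$ is $\A^1$-contractible, and in particular $\pi_0^{\A^1}(\sX_n) = *$.

Taking connected components in Theorem \ref{theorem projection} gives $\sS(\sX_n) \cong \sX_{n-1}$. Hence $\sS^n(\sX_n) \cong \A^1$ and $\sS^{n+1}(\sX_n) = *$. If $\sS^i(\sX_n)$ and $\sS^{i+1}(\sX_n)$ were isomorphic for some $0 \leq i \leq n$, then applying $\sS^{n-i}$ would give an isomorphism of sheaves $\A^1 \cong *$, which is absurd.
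\end{proof}

\begin{remark}
The $k$-points $(0, \ldots, 0)$ and $(1, \ldots, 1)$ of $\sX_n$ have images $0$ and $1$ in $\sS^n(\sX_n) \cong \A^1$, so they are first identified at stage $n+1$. Thus, whatever the base field, $\sL$ cannot be replaced by a fixed iterate of $\sS$ in Theorem \ref{theorem fields}.
\end{remark}

\begin{remark}
\label{remark comparison}
Let $W = \A^1 \setminus \{0,1\}$ and $n \geq 0$. Over a local ring $(R, \mathfrak m)$ as above, $\sX_n(R)$ is the disjoint union of $W(R) \times \sX_{n-1}(R)$ and the two sets $\{(f_0, e, \ldots, e) : f_0 - e \in \mathfrak m\}$, for $e = 0, 1$. Hence $\sX_n$ is obtained from $W \times \sX_{n-1}$ by attaching $\A^1 \setminus \{1\}$ along $W \times \{(0, \ldots, 0)\}$ and $\A^1 \setminus \{0\}$ along $W \times \{(1, \ldots, 1)\}$. This is the pushout that serves as the definition in \cite[Section 4]{BRS}. It splits off the first coordinate, leaving a copy of $\sX_{n-1}$ to be handled by induction. Splitting off the last coordinate leaves only a point or a line.
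\end{remark}

\end{document}
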